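# Existence, spatial limit theorems and the coordination number for random loose sphere packing

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the drop-and-roll model of random loose sphere packing, balls fall one at a time and roll by steepest descent until they come to rest. There is no bound on how far a ball may roll. We construct this process on an infinite floor, in every dimension and for all time, and prove a law of large numbers and a functional central limit theorem. The radius may have any law with finite positive and negative moments. In three dimensions we prove that, if this law has no atoms, the mean coordination number tends to exactly six. The existence and limit theorems hold for a general class of deposition processes with unbounded range, including processes with directed avalanches.

## Contents

1. Introduction
2. A general existence theorem
3. Spatial limit theorems
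4. Random loose sphere packing
5. Further examples and discussion
6. Proof of Theorem 2.1
7. Proof of the limit theorems
8. Proof of Theorems 4.1 and 4.2
9. Proof of Theorems 4.3 and 4.4

## 1. Introduction

A *random loose sphere packing* is, informally, the pile obtained by pouring balls onto a floor without shaking them. Its standard sequential model, which goes back to [22; 23], is *drop and roll*. Each ball falls vertically at a random place, rolls down over its predecessors along a path of steepest descent, and is fixed when it reaches the floor or a stable position. See [20] for a survey. Two properties of this model are commonly taken for granted. One is that averages over a large floor converge. The other is that a typical ball has six neighbours, a value long associated with loose packings [3; 13].

Penrose [17] gave a general theory of existence and spatial limits for particle systems with finite range, with this model as one motivation. As he notes ([17], Section 4.3), that theory covers rolling only if the horizontal distance rolled is uniformly bounded, and he poses the removal of the finite range restriction as an open problem ([17], Section 5.2). No uniform bound holds: a disc rolls down the whole side of a triangular stack of discs, however large. Bounded displacement is also assumed by Penrose and Yukich [19]. It is proved in [16] for a single layer of equal balls on a planar floor. The recent treatment of ballistic deposition in [5] concerns particles that stick on first contact.

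We treat the model without truncation. The geometric input (Theorem 4.1) is that over *any* packing, a ball can move only a bounded distance per unit of height lost. Thus each arrival acts within a cone below its point of impact. In Sections 2 and 3 we give existence, uniqueness, a law of large numbers (LLN) and a functional central limit theorem (CLT) for all deposition rules with this cone property.

The usual argument for the value six is that each ball comes to rest on three others, and each contact belongs to two balls. It assumes that a ball never meets four others at once. This needs proof, since the centres are produced by exact tangencies and are far from being in general position. In the plane, Connelly, Gortler and Theran [9] showed that $n$ discs with generic radii have at most $2n-3$ contacts. In three dimensions a corresponding bound is available only for special contact graphs [11]. One difficulty is that four spheres can have a continuum of common tangent spheres, so a random radius does not by itself prevent a fourth contact. We show that this degeneracy almost surely does not produce a fourth contact above the bottom layers (Theorem 4.3). This gives coordination number six for every atomless radius law, however narrow (Theorem 4.4). For exactly equal balls we obtain only the lower bound six.

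Section 5 contains further examples and open problems. The proofs occupy Sections 6 to 9.

## 2. A general existence theorem

### 2.1. The general framework

Fix $d\ge1$. Write $B_\rho(x)$ for the closed ball of radius $\rho$ about $x\in\mathbb R^d$, and $B_\rho=B_\rho(0)$. Let $\nu$ be a probability measure on a Polish mark space $\mathcal T$. Let $w:\mathcal T\to[1,\infty)$ be a measurable *weight* with

$$\int w^p\,d\nu<\infty\quad\text{for all }p>0. \tag{2.1}$$

A *particle* $(y,u,\theta)$ has a location $y\in\mathbb R^d$, a height $u\ge0$ and a mark $\theta\in\mathcal T$. A *configuration* $X$ is a set of particles with finitely many above each bounded set. We write $X|B$ for its particles with location in $B$.

Let $\mathcal S$ be a measurable class of finite configurations, containing $\emptyset$ and closed under horizontal translation and passage to subsets. A *deposition rule* is a measurable map $(X,x,\theta)\mapsto\Phi X=\Phi_{x,\theta}X$ from $\mathcal S\times\mathbb R^d\times\mathcal T$ to $\mathcal S$ that commutes with horizontal translations. It describes the effect of an arrival above $x$ with mark $\theta$.

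We say that the arrival has *range at most $\rho$* in $X$ if $\Phi(X|B_\rho(x))$ lies above $B_\rho(x)$ and, for every bounded Borel $B\supseteq B_\rho(x)$,

$$\Phi(X|B)=\Phi(X|B_\rho(x))\ \cup\ X|(B\setminus B_\rho(x)). \tag{2.2}$$

This definition also makes sense for an infinite configuration whose finite subsets lie in $\mathcal S$. If the range is finite, we then define $\Phi X$ by the right side of (2.2) with $B=\mathbb R^d$.

We assume the following **cone condition**. Let $X\in\mathcal S$, and let $R$ be any upper bound for $w(\theta)$ and the weights of the marks in $X$. Let $h$ be the greatest height in $X|B_R(x)$, with $h=0$ if this set is empty. Then:

- **(C1)** The arrival has range at most $R(1+h)$ in $X$.
- **(C2)** Each particle of $\Phi X\setminus X$, with location $y$ and height $u$, satisfies $u\le h+R-|y-x|/R$.
- **(C3)** $\operatorname{card}(\Phi X)\le\operatorname{card}(X)+1$, and every mark in $\Phi X$ is $\theta$ or a mark in $X$.

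An arrival may move or remove arbitrarily many particles. No monotonicity is assumed.

### 2.2. Existence and uniqueness

Let $\mathcal P$ be a Poisson process of arrivals $(x,t,\theta)$ on $\mathbb R^d\times(0,\infty)\times\mathcal T$, with intensity $dx\,dt\,\nu(d\theta)$. The arrival times are almost surely distinct. For bounded Borel $A\subset\mathbb R^d$, let $X^A_t$ be obtained from $\emptyset$ by applying, in order, the arrivals in $A$ up to time $t$. Particles may come to rest outside $A$.

A *solution* driven by $\mathcal Q\subseteq\mathcal P$ is a family of configurations $(X_t,t\ge0)$, with finite subsets in $\mathcal S$, having these properties:

- $X_0=\emptyset$, and above each bounded set $t\mapsto X_t$ is a right-continuous step function with finitely many jumps in bounded intervals.
- If $(x,t,\theta)\in\mathcal Q$, this arrival has finite range in $X_{t-}$, and $X_t=\Phi_{x,\theta}X_{t-}$. At all other times $X_t=X_{t-}$.

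A family $(X_t)$ is *tempered* if, for all $\tau,\eta>0$ and all sufficiently large $L$, the heights and weights in $X_t|B_L$, $t\le\tau$, are at most $L^\eta$.

**Theorem 2.1.** (Existence and uniqueness) *Assume (2.1) and the cone condition. Almost surely there is exactly one tempered solution $(X_t,t\ge0)$ driven by $\mathcal P$. It is a Markov process, stationary and ergodic under horizontal translations. For all $\tau,p>0$ there is a constant $C$ such that, for $L\ge1$,*

$$P\big[X^A_t|B_L=X_t|B_L\text{ for all }t\le\tau\text{ and all bounded Borel }A\supseteq B_{4L}\big]\ge1-CL^{-p}. \tag{2.3}$$

## 3. Spatial limit theorems

### 3.1. Further definitions

We keep the assumptions of Theorem 2.1. Call a measurable function $H:\mathcal S\to\mathbb R$ *admissible* if there is $q\ge1$ such that, whenever $R\ge1$ bounds the weights in $X$,

$$H(X)=H(X|B_{qR}),\qquad |H(X)|\le q\big(R+\operatorname{card}(X)+\text{greatest height in }X\big)^q. \tag{3.1}$$

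We shall see that $H(X_t|B_L)$ is constant for large $L$. We denote this value by $H(X_t)$.

Let $\Lambda_n$ be finite nonempty subsets of $\mathbb Z^d$ with $|\partial\Lambda_n|/|\Lambda_n|\to0$, where $\partial\Lambda_n$ is the set of sites outside $\Lambda_n$ and adjacent to it. Put $A_n=\Lambda_n+[0,1)^d$ and

$$S_n(t)=\sum_{v\in\Lambda_n}H(X_t^{A_n}-v),$$

where $X-v$ denotes the horizontal translate of $X$ by $-v$.

### 3.2. Limit theorems

**Theorem 3.1.** (LLN) *Let $H$ be admissible. For all $t\ge0$ and $1\le p<\infty$, $|\Lambda_n|^{-1}S_n(t)\to EH(X_t)$ in $L^p$.*

**Theorem 3.2.** (Functional CLT) *Let $H$ be admissible. The series*

$$\sigma(s,t)=\sum_{v\in\mathbb Z^d}\operatorname{Cov}\big(H(X_s),H(X_t-v)\big)$$

*converges absolutely and equals $\lim_n|\Lambda_n|^{-1}\operatorname{Cov}(S_n(s),S_n(t))$. For each $\tau>0$, the process*

$$U_n(t)=|\Lambda_n|^{-1/2}\big(S_n(t)-ES_n(t)\big),\qquad 0\le t\le\tau,$$

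*converges weakly in the Skorohod topology to a continuous centred Gaussian process with covariance $\sigma$.*

### 3.3. Remarks

1. No moment condition on the evolving system has to be checked. The necessary bounds follow from (2.1).

2. The Gaussian limit is nontrivial unless $m(t)=EH(X_t)$ is constant on $[0,\tau]$. Indeed, let $K$ be the number of arrivals in $A_n$ by time $t$. Differentiating the Poisson probabilities gives $\frac{d}{dt}ES_n(t)=t^{-1}\operatorname{Cov}(S_n(t),K)$. The Cauchy–Schwarz inequality and the bound (7.4) below then give, as $n\to\infty$,
$$|m(t)-m(s)|\le\int_s^t\sqrt{\sigma(u,u)/u}\,du .$$

## 4. Random loose sphere packing

### 4.1. Description of the model

Put $D=d+1$. Let $e$ be the upward unit vector in $\mathbb R^D$, and write $\operatorname{ht}z=z\cdot e$. A particle now represents the centre of a ball, and its mark is the radius. We assume

$$\int(r^p+r^{-p})\,\nu(dr)<\infty\quad\text{for all }p>0. \tag{4.1}$$

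This covers equal radii, finite mixtures and lognormal radii. Let $\mathcal S$ consist of the finite packings of the upper half-space, that is, finite families of balls there with disjoint interiors.

Suppose a ball of radius $r$ meets a packing with centres $c_i$ and radii $r_i$. Ignoring the floor, its centre is confined to

$$K=\{z\in\mathbb R^D:|z-c_i|\ge r+r_i\text{ for all }i\}.$$

The steepest slope available at $z\in K$ is

$$g(z)=\limsup_{K\ni z'\to z}\frac{(\operatorname{ht}z-\operatorname{ht}z')^+}{|z-z'|},$$

with $g=0$ at isolated points. Let $\underline g$ be the lower semicontinuous envelope of $g$ on $K$. A *descent path* is a continuous map $\gamma:[0,T]\to K$ such that

$$\operatorname{ht}\gamma(s)-\operatorname{ht}\gamma(t)\ \ge\ |\gamma(s)-\gamma(t)|\,\inf_{[s,t]}\underline g\circ\gamma,\qquad s<t. \tag{4.2}$$

This is a version of De Giorgi's curves of maximal slope [1]. It includes vertical fall, rolling down one ball, rolling down a groove between several, and concatenations of these.

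A ball arriving above $x$ starts at $z_0$, the highest position above $x$ at which it touches the floor or another ball. A *route* is a descent path from $z_0$ that stays at height at least $r$, and ends either at height $r$ or at a local minimum of height on $K$.

There may be several routes, for instance from the exact top of a ball. A *drop-and-roll rule* adds the new ball at the end of a route. We require the choice to be measurable, to commute with horizontal translations, and to be unchanged by deleting balls that no route touches. Our results hold for every such choice.

### 4.2. Existence and limit theorems

**Theorem 4.1.** (Rolling distance) *Suppose that the radii in a finite packing in $\mathbb R^D$, and the radius of the moving ball, lie in $[a,b]$ with $a>0$. Every descent path satisfies*

$$|\gamma(s)-\gamma(t)|\le2b+64\,(8b/a)^{D^2}\big(\operatorname{ht}\gamma(s)-\operatorname{ht}\gamma(t)\big),\qquad s<t.$$

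**Theorem 4.2.** (The infinite packing process) *Let $d\ge1$ and assume (4.1). Drop-and-roll rules exist, and each satisfies the cone condition for a weight obeying (2.1). Hence Theorems 2.1, 3.1 and 3.2 apply to them.*

Admissible choices of $H$ include the following sums over balls centred above $[0,1)^d$: the number or volume of balls below a given height, the total height of the balls, and half their total number of contacts.

### 4.3. The coordination number

The *parents* of a ball are the earlier balls that it touches. The next result does not depend on how positions are chosen. It therefore applies also to other sequential algorithms, such as Bennett's [2].

**Theorem 4.3.** (No extra contacts) *Let $(\mathcal F_n)$ be a filtration. Consider a random sequence of balls in $\mathbb R^D$ with disjoint interiors. Suppose that the $n$th ball is $\mathcal F_n$-measurable, and that its radius has an atomless law and is independent of $\mathcal F_{n-1}$. Almost surely:*

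*(a) If $D=2$, no ball has more than two parents.*

*(b) If $D=3$, then among any four parents of a ball, the latest has at most two parents. If the balls lie above a fixed floor and this latest one touches the floor, then all four do.*

Return to the drop-and-roll process. The mean number of balls of $X_t$ per unit floor area is $t$. Let $\kappa(t)$ be the mean number of touching pairs per unit floor area. The *mean coordination number* is

$$z(t)=2\kappa(t)/t.$$

By Theorem 3.1, it is the limit in probability of the average number of neighbours per ball over a large finite window.

**Theorem 4.4.** (Coordination number) *Assume (4.1).*

*(a) In every dimension, $\liminf_{t\to\infty}z(t)\ge2D$.*

*(b) Let $D\in\{2,3\}$ and let $\nu$ be atomless. Almost surely, every ball off the floor has exactly $D$ parents, except possibly when all its parents are on the floor. Moreover*

$$\lim_{t\to\infty}z(t)=2D.$$

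*In particular, the limit is six for balls in three dimensions.*

*(c) Suppose in addition that $\nu$ is supported in $[a,b]\subset(0,\infty)$. Then $z(t)=2D+O(1/t)$. In the completed packing $\bigcup_tX_t$, let $n(u)$ be the mean number per unit area of balls with centre at height at most $u$, and let $k(u)$ be the mean number per unit area of contacts among them. Then $n(u)/u$ stays bounded away from $0$ and $\infty$ as $u\to\infty$, and*

$$2k(u)/n(u)=2D+O(1/u).$$

For $D=2$, the upper bound on $z(t)$ also follows from [9] once the process has been constructed.

## 5. Further examples and discussion

### 5.1. Other deposition rules

The verification of the cone condition in Section 8 applies to every point of a route. It therefore also covers sticky balls, which may stop on the way according to an additional random mark. It likewise covers *monolayer* deposition, in which a ball that fails to reach the floor is discarded. For a monolayer of equal balls, Theorem 4.1 gives a uniform displacement bound in every dimension, extending Lemma 1 of [16].

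Directed avalanches, in the spirit of [12], give another example. Suppose the new particle is placed above $x$, at most one unit higher than the highest particle within horizontal distance one, and may strike that particle. A struck particle may strike any number of others that lie within horizontal distance one and at least one unit lower. Each struck particle is then removed, or moved horizontally by at most one without rising. If these decisions depend only on the arriving mark and on particles within horizontal distance one, the cone condition holds with constant weight.

### 5.2. Open problems

We have not proved that $n(u)/u$ converges, so the existence of a bulk packing density remains open. Our CLT concerns finite times and not the completed packing.

For equal balls, Theorem 4.3 is false, as is seen by building a close-packed stack one ball at a time. We do not know whether extra contacts keep a positive frequency in the drop-and-roll process. We also do not know whether Theorem 4.4(b) holds for $D\ge4$.

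Finally, undirected sandpiles do not satisfy the cone condition, since their avalanches can spread without losing height.

## 6. Proof of Theorem 2.1

We count time-ordered paths of arrivals, as in the graphical constructions of [14; 17] and the height bounds of [18]. The count is used first to bound the heights, and hence the ranges. It is then used again to bound the spread of influence.

Fix $\tau>0$, and consider only times up to $\tau$. A *trail* is a sequence of arrivals with strictly decreasing times. If their locations are $x_1,\dots,x_k$, its *length* is $\sum_{i<k}|x_{i+1}-x_i|$.

**Lemma 6.1.** *There is $C=C(d,\tau)$ such that, for $L\ge1$ and $\rho\ge C$, the following holds with probability at least $1-CL^de^{-\rho}$. Every trail in $B_L$ with $k$ arrivals and length at most $\rho k$ has $k<\rho^{d+1}$.*

*Proof.* Bound the indicator of the length condition by $\exp(k-\sum|x_{i+1}-x_i|/\rho)$. By the Mecke formula, the expected number of such trails with $k$ arrivals is at most

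$$|B_L|\frac{\tau^k}{k!}e^k\Big(\int_{\mathbb R^d} e^{-|y|/\rho}dy\Big)^{k-1}\le|B_L|\Big(\frac{c_d\tau\rho^d}{k}\Big)^k, \tag{6.1}$$

where $|B_L|$ is the volume. For large $\rho$ and $k\ge\rho^{d+1}$, this is at most $|B_L|e^{-k}$. Sum over $k$. ∎

**Lemma 6.2.** *Suppose that $2\rho(m+1)\le L/2$, and that every trail in $B_L$ with steps at most $2\rho$ has fewer than $m$ arrivals. Let $Y,Y'$ be solutions driven by subsets of $\mathcal P$ that coincide in $B_L$. Suppose that in both solutions the arrivals in $B_L$ have range at most $\rho$, and the other arrivals change nothing above $B_{L-\rho}$. Then $Y_t|B_{L/2}=Y'_t|B_{L/2}$ for $t\le\tau$.*

*Proof.* Suppose the solutions differ at some time above a point $y_0\in B_{L-\rho}$, and let $t_1$ be the first such time. At time $t_1$ there is an arrival, common to both, at some $x_1\in B_L$ with $|x_1-y_0|\le\rho$. By (2.2), the solutions already differed before $t_1$ above some $y_1\in B_\rho(x_1)$.

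If $y_0\in B_{L/2}$, we can repeat this at least $\lfloor m\rfloor+1$ times, because $|y_j|\le L/2+2\rho j\le L-\rho$ for $j\le m$. The arrivals obtained form a trail with steps at most $2\rho$. This is a contradiction. ∎

Fix $0<\beta\le1/(d+3)$. Given $L$, put

$$\rho=L^\beta,\qquad R=\rho^{1/(2d+5)}.$$

Let $G_L$ be the event that all arrivals in $B_{2L}$ have weight at most $R$, and that the conclusion of Lemma 6.1 holds in $B_{2L}$ for each of the parameters $2R^2$ and $2\rho$. By (2.1), Markov's inequality and Lemma 6.1,

$$P[G_L^c]=O(L^{-p})\quad\text{for every }p. \tag{6.2}$$

**Lemma 6.3.** *There is a constant $L_*$ such that the following holds on $G_L$, for $L\ge L_*$ and every Borel $A\subseteq B_{2L}$. All heights and ranges in $X^A$ are at most $\rho$, and $X^A_t|B_{L/2}=X_t^{A\cap B_L}|B_{L/2}$ for $t\le\tau$.*

*Proof.* Take a particle with location $y_0$ and height $u_0$. It was put there by an arrival at some $x_1$. By (C2),

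$$u_0\le u_1+R-|y_0-x_1|/R,$$

where either $u_1=0$, or $u_1$ is the height of a particle present just before that arrival at a location $y_1\in B_R(x_1)$. Continue backwards until $u_k=0$. This must occur, since there are finitely many arrivals. Summing gives

$$0\le u_0\le kR-R^{-1}\sum_{i=1}^k|y_{i-1}-x_i|. \tag{6.3}$$

Thus the trail at $x_1,\dots,x_k$ has length at most $kR^2+kR\le2R^2k$. On $G_L$ it follows that $u_0\le R(2R^2)^{d+1}$. For large $L$, all heights are therefore at most $\rho$, and by (C1) so are all ranges.

Now apply Lemma 6.2 with $m=(2\rho)^{d+1}$. The inequality $2\rho(m+1)\le L/2$ holds for large $L$ because $\beta(d+2)<1$. ∎

Let $L_0$ be the least power of two, at least $L_*$, such that $G_L$ holds for all powers of two $L\ge L_0$. By (6.2), $L_0$ has finite moments of all orders. Apply Lemma 6.3 successively to $A\cap B_{2L}$, $A\cap B_{4L}$, and so on. For every bounded Borel $A$ and every power of two $L\ge L_0$, we obtain

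$$X^A_t|B_{L/2}=X_t^{A\cap B_L}|B_{L/2},\qquad t\le\tau. \tag{6.4}$$

**Lemma 6.4.** *Almost surely the following holds for every tempered family $(Y_t)$ with finite subsets in $\mathcal S$. For all large $L$, each arrival in $B_L$ has range at most $L^\beta$ in each $Y_t$, $t\le\tau$.*

*Proof.* Let the arrival be at $x\in B_L$, and let $s\ge L^\beta$. Then $B_s(x)\subseteq B_{2s^{1/\beta}}$. If $L$ is large, temperedness bounds all heights and weights in $Y_t|B_s(x)$ by $s^{1/3}$. By (2.1) and the Borel–Cantelli lemma, the same bound holds for the weight of the arrival.

By (C1), the range in any subset of $Y_t|B_s(x)$ is therefore at most $s^{1/3}(1+s^{1/3})\le s/2$. Given a bounded $B\supseteq B_{L^\beta}(x)$, apply this to $Y_t|(B\cap B_s(x))$ with $s=2^jL^\beta$, letting $j$ decrease from a large value to $1$. This gives (2.2). The case $j=1$ also shows that $\Phi(Y_t|B_{L^\beta}(x))$ lies above $B_{L^\beta}(x)$. ∎

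*Proof of Theorem 2.1.* By (6.4), we may define $X_t$ consistently by $X_t|B_{L/2}=X_t^{B_L}|B_{L/2}$ for powers of two $L\ge L_0$. This definition does not depend on $\beta$ or $\tau$. The bound (2.3) follows from (6.4), applied with a power of two between $2L$ and $4L$.

Since $\beta$ can be arbitrarily small, Lemma 6.3 shows that $(X_t)$ is tempered. For large $L$, a given arrival has range at most $L^\beta$ both in $X_{t-}$ and in $X_{t-}^{B_L}$, by Lemmas 6.3 and 6.4. It therefore has the same effect on both. Hence $(X_t)$ is a solution.

Let $Y,Y'$ be tempered solutions, and let $L$ be a large power of two. By Lemma 6.4, arrivals in $B_L$ have range at most $L^\beta$. An arrival at $x\notin B_L$ has range at most $|x|^\beta$, so it changes nothing above $B_{L-L^\beta}$. Lemma 6.2 gives $Y=Y'$ above $B_{L/2}$. This proves uniqueness.

The solution is a measurable, translation-covariant function of $\mathcal P$, so it is stationary and ergodic. Also, $X_t$ depends only on arrivals up to time $t$. Resample those arrivals conditionally on $X_t$, keeping the later ones. The uniqueness argument, started at time $t$, shows that the future of the process is unchanged. The future is thus a function of $X_t$ and the later arrivals, which gives the Markov property. ∎

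## 7. Proof of the limit theorems

Take $\beta=1/(d+3)$, and enlarge $L_*$ so that $qR\le L/4$ for $L\ge L_*$. By (3.1), the argument for (6.4) gives

$$H(X^A_t)=H(X^{A\cap B_L}_t)\quad\text{for powers of two }L\ge L_0. \tag{7.1}$$

For such $L$ we also have $H(X_t|B_{L'})=H(X_t^{B_L})$ whenever $L/4\le L'\le L/2$. So $H(X_t)$ is well defined.

Write $N=|\Lambda_n|$ and $A=A_n$. Constants below do not depend on $n$, $j$, $v$, or on $s,t\le\tau$. For $j\ge0$ set

$$Y_v(t)=H(X^A_t-v),\qquad Y^j_v(t)=H\big(X_t^{A\cap B_{2^j}(v)}-v\big),\qquad W^j_v=Y^j_v-Y_v^{j-1},$$

with $Y_v^{-1}=0$. Let $L_v$ be the variable $L_0$ for the input recentred at $v$. By (7.1), $Y_v^j=Y_v$ when $2^j\ge L_v$. By (3.1), (C3) and Lemma 6.3, all the $|Y^j_v(t)|$ are bounded by

$$M_v=q\big(2L_v+\text{number of arrivals in }B_{L_v}(v)\text{ by time }\tau\big)^q,$$

which has finite moments of all orders.

For $j\ge1$, $W_v^j$ vanishes unless $L_v>2^{j-1}$. Also, $W_v^j(t)=W^j_v(s)$ unless there is an arrival in $B_{2^j}(v)$ during $(s,t]$, an event of probability at most $C2^{jd}(t-s)$. Hölder's inequality therefore gives, for all $p,k\ge1$,

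$$\|W^j_v(t)\|_p\le C2^{-kj}, \tag{7.2}$$

$$\|W^j_v(t)-W^j_v(s)\|_2\le C2^{-kj}|t-s|^{1/3},\qquad\|W^j_v(t)-W^j_v(s)\|_1\le C2^{-kj}|t-s|^{2/3}. \tag{7.3}$$

Rosenthal's inequality [21] implies that, for $p\ge2$ and at most $N$ independent centred variables $\xi_v$,

$$\Big\|\sum_v\xi_v\Big\|_p\le C_p\Big(N^{1/2}\max_v\|\xi_v\|_2+N^{1/p}\max_v\|\xi_v\|_p\Big).$$

The processes $W_v^j$ are independent as $v$ runs through one residue class of $\mathbb Z^d$ modulo $2^{j+2}$. Apply the inequality in each class, and then sum over classes and over $j$. Writing $U^j_n$ for $U_n$ with $Y_v$ replaced by $Y_v^j$, we obtain

$$\|U_n(t)\|_p\le C,\qquad\|U_n(t)-U^j_n(t)\|_p\le C2^{-j}, \tag{7.4}$$

$$\|U_n(t)-U_n(s)\|_6\le C\big(|t-s|^{1/3}+N^{-1/3}\big). \tag{7.5}$$

Define $\hat Y^j_v$ and $\hat Y_v=H(X_\cdot-v)$ in the same way with $A=\mathbb R^d$. These fields are stationary and obey the same bounds. For fixed $j$, the boundary assumption gives $Y^j_v=\hat Y^j_v$ for all but $o(N)$ sites of $\Lambda_n$.

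*Proof of Theorem 3.1.* The last observation and (7.2) give $N^{-1}ES_n(t)\to EH(X_t)$. The first bound in (7.4) completes the proof. ∎

*Proof of Theorem 3.2.* For large $|v|$, choose $j$ with $|v|/6\le2^j\le|v|/3$. Then $\hat Y_0^j$ and $\hat Y^j_v$ are independent. By (7.2),

$$|\operatorname{Cov}(\hat Y_0(s),\hat Y_v(t))|\le C(1+|v|)^{-d-1}.$$

The same bound holds for each field $\hat Y^i$, uniformly in $i$. Hence the series for $\sigma$ converges absolutely, and the corresponding sums $\sigma^i$ for $\hat Y^i$ tend to $\sigma$.

A stationary, finitely dependent field with third moments obeys the CLT along $(\Lambda_n)$, with limiting variance equal to the sum of its covariances [6]. Changing $o(N)$ summands as above has a vanishing effect in $L^2$ after normalisation. By the Cramér–Wold device, the finite-dimensional distributions of $U_n^j$ converge to those of a centred Gaussian process with covariance $\sigma^j$. Its covariances converge too. Letting $j\to\infty$ in (7.4) gives both statements for $U_n$, with covariance $\sigma$.

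Let $\bar U_n$ be the linear interpolation of $U_n$ on the grid of mesh $\tau/N$. By (7.5),

$$E|\bar U_n(t)-\bar U_n(s)|^6\le C|t-s|^2\quad\text{for all }s,t\le\tau.$$

Since $\bar U_n(0)=0$, Kolmogorov's criterion [4] shows that $(\bar U_n)$ is tight in $C[0,\tau]$.

It remains to show that $\sup_t|U_n(t)-\bar U_n(t)|\to0$ in probability. By (7.3), $ES_n$ oscillates by $O(N^{1/3})$ on each grid interval. Fix $0<\eta<1/(2d+4)$. With probability tending to one, $L_v$ and $M_v$ are at most $N^\eta$ for all $v\in\Lambda_n$, and each grid interval contains at most $N^\eta$ arrivals in $A$. On this event each arrival changes $O(N^{d\eta})$ of the $Y_v$, each by at most $2N^\eta$. So $S_n$ oscillates by $O(N^{(d+2)\eta})=o(N^{1/2})$ on every grid interval. ∎

## 8. Proof of Theorems 4.1 and 4.2

We show that the places where the slope is small form a bounded number of sets of small diameter. Bounding gradient trajectories through a lower bound on the slope is a classical idea; see [15].

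By scaling, take $b=1/2$, so that $r+r_i\le1$. For $z\in K$, call $i$ *active* if $|z-c_i|=r+r_i$, and in that case put $n_i(z)=(z-c_i)/(r+r_i)$. For a set $I$ of at most $D$ indices, let $F_I(\varepsilon)$ be the set of $z\in K$ at which every $i\in I$ is active and $e$ lies within distance $\varepsilon$ of the convex cone generated by $\{n_i(z):i\in I\}$.

**Lemma 8.1.** *Let $0\le\varepsilon\le1/2$. Every $z$ with $g(z)\le\varepsilon$ lies in some $F_I(\varepsilon)$, and each $F_I(\varepsilon)$ has diameter at most $4\varepsilon$. There are finitely many local minima of height on $K$, and each has at least $D$ active indices.*

*Proof.* Let $\pi$ be the point nearest to $e$ in the cone generated by all active normals at $z$, and put $v=\pi-e$. Then $v\cdot n_i\ge0$ for active $i$, and $v\cdot\pi=0$. Hence $z+sv\in K$ for small $s>0$, and $v\cdot e=-|v|^2$. So $g(z)\ge|v|$. By Carathéodory's theorem, $\pi$ is a nonnegative combination of at most $D$ active normals. This proves the first claim.

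Let $z,z'\in F_I(\varepsilon)$. Choose points $\pi=\sum\lambda_in_i(z)$ and $\pi'$ of the respective cones within distance $\varepsilon$ of $e$. Both $z$ and $z'$ lie on the sphere of radius $r+r_i$ about $c_i$ for each $i\in I$, so

$$n_i(z)\cdot(z'-z)=-\frac{|z'-z|^2}{2(r+r_i)}\le-\tfrac12|z'-z|^2.$$

Since $\sum\lambda_i\ge|\pi|\ge1/2$, we get $\pi\cdot(z'-z)\le-\frac14|z'-z|^2$. Adding the same inequality with $z$ and $z'$ exchanged gives

$$\tfrac12|z'-z|^2\le(\pi'-\pi)\cdot(z'-z)\le2\varepsilon|z'-z|.$$

This is the diameter bound. Taking $\varepsilon=0$ shows that there are finitely many local minima.

Finally, suppose fewer than $D$ indices are active at $z$. Choose $v\ne0$ orthogonal to all active normals, with $v\cdot e\le0$. For small $s>0$, the point $z+sv$ is interior to $K$ and no higher than $z$. So $z$ is not a local minimum. ∎

Write $K(z,\delta)=\{z'\in K:|z'-z|\le\delta\}$. A *$\delta$-chain* is a sequence $z_0,\dots,z_m$ in $K$ such that

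$$|z_{k+1}-z_k|\le\delta,\qquad\operatorname{ht}z_k-\operatorname{ht}z_{k+1}\ge|z_{k+1}-z_k|\inf_{K(z_k,\delta)}g. \tag{8.1}$$

**Lemma 8.2.** *Let $J=(8b/a)^{D^2}$, $0<\delta\le1$ and $0<\varepsilon\le1/2$. Every $\delta$-chain with total height loss $\Delta$ satisfies*

$$\min(1,|z_m-z_0|)\le4J(\varepsilon+\delta)+\Delta/\varepsilon. \tag{8.2}$$

*Proof.* An index active somewhere in $K(z_0,2)$ has its centre within distance $3$ of $z_0$. By comparison of volumes there are at most $(1+3/a)^D\le(7b/a)^D$ such indices. Hence at most $J$ of the sets $F_I(\varepsilon)$ meet $K(z_0,2)$.

Let $\ell$ be the left side of (8.2), and put $f_k=|z_k-z_0|$. Consider the steps until $f_k$ first reaches or exceeds $\ell$. The intervals with endpoints $f_k,f_{k+1}$ cover $[0,\ell]$.

Call a step *flat* if $K(z_k,\delta)$ contains a point $y$ with $g(y)\le\varepsilon$. Its interval then lies within distance $2\delta$ of $|y-z_0|$, and $y\in K(z_0,2)$. By Lemma 8.1, the union of the intervals of flat steps has measure at most $J(4\varepsilon+4\delta)$. By (8.1), the other steps have total length at most $\Delta/\varepsilon$. ∎

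*Proof of Theorem 4.1.* Take $\varepsilon=\delta=1/(16J)$. By (4.2) and uniform continuity, a sufficiently fine sample of $\gamma$ on $[s,t]$ is a $\delta$-chain. By (8.2), any stretch of this chain with displacement at least $1$ loses height at least $1/(32J)$. Cut the chain into successive stretches with displacement in $[1,2]$, and a remainder with displacement less than $1$. If the total height loss is $\Delta$, the total displacement is at most $1+64J\Delta$. ∎

*Proof of Theorem 4.2.* We first construct a rule. Let $\delta=1/n$. Starting at $z_0$, let $z_{k+1}$ be the lowest point of $K(z_k,\delta)$, with ties broken lexicographically. Stop at the first point that is a local minimum or has height at most $r$.

This sequence is a $\delta$-chain. Indeed, suppose $0<s<\inf_{K(z_k,\delta)}g$, and let $y$ minimise $\operatorname{ht}y+s|y-z_k|$ on $K(z_k,\delta)$. If $|y-z_k|<\delta$, then $g(y)\le s$, which is impossible. So $\operatorname{ht}z_{k+1}\le\operatorname{ht}y\le\operatorname{ht}z_k-s\delta$, and (8.1) follows.

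The sequence also stops. Otherwise its heights would decrease strictly while remaining above $r$. It would be bounded, since away from the packing it moves straight down. An accumulation point would be lower than every $z_k$, and yet lie in some $K(z_k,\delta)$. This contradicts the choice of $z_{k+1}$.

Let $Z_n$ be the last point of the chain. For $0\le u\le\operatorname{ht}z_0$, let $\gamma_n(u)$ be the first point of the chain at depth at least $u$ below $z_0$, or $Z_n$ if there is none. Taking $\varepsilon=\sqrt\Delta+\delta$ in (8.2) gives

$$|\gamma_n(u)-\gamma_n(u')|\le C\sqrt{|u-u'|+1/n}$$

for large $n$ and small $|u-u'|$, where $C$ depends on the radii and on $D$. By the Arzelà–Ascoli argument, every subsequence of $(\gamma_n)$ has a further subsequence converging uniformly to a continuous path.

Summing (8.1) and passing to the limit shows that any such path satisfies (4.2). It stays at height at least $r$. It ends at height $r$ or at a local minimum, since there are finitely many local minima. So it is a route.

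Place the new ball at the lexicographically least accumulation point of $(Z_n)$. This choice is measurable and commutes with horizontal translations. If no route touches ball $i$, then by the compactness just proved, for large $n$ every point of the chain is at distance more than $r+r_i+1/n$ from $c_i$. Deleting such balls therefore leaves $Z_n$ unchanged for large $n$. We have constructed a drop-and-roll rule.

Now take any drop-and-roll rule. For $m\ge1$ put $\Gamma(m)=64(8m^2)^{D^2}$, and define

$$w(r)=6m\,\Gamma(m)\quad\text{with }m=\max(r,1/r).$$

Then (4.1) gives (2.1). Given $X$, an arrival, and $R$ and $h$ as in the cone condition, choose the least $m\ge1$ such that all radii involved lie in $[1/m,m]$. Then $R\ge6m\Gamma(m)$ and $\operatorname{ht}z_0\le h+2m$. By Theorem 4.1, each point $(y,u)$ of a route satisfies

$$|y-x|\le2m+\Gamma(m)(h+2m-u).$$

This gives (C2). It also shows that the new ball, and every ball touched by a route, has its centre within horizontal distance $4m+\Gamma(m)(h+2m)\le R(1+h)$ of $x$. This gives (C1), and (C3) is clear. ∎

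## 9. Proof of Theorems 4.3 and 4.4

We use Lie's coordinates for spheres [7]. On $\mathbb R^D\times\mathbb R^3$, take the bilinear form

$$\langle(x,k,l,u),(x',k',l',u')\rangle=x\cdot x'-\tfrac12(kl'+lk')-uu',$$

which has signature $(D+1,2)$. To a ball with centre $c$ and radius $r$, associate

$$\mathbf a=\Big(\frac cr,\ \frac1r,\ \frac{|c|^2-r^2}r,\ 1\Big).$$

Let $\mathbf a^*$ be the same vector with last coordinate $-1$. For two balls,

$$\langle\mathbf a,\mathbf a'\rangle=\langle\mathbf a^*,\mathbf a'^*\rangle=\frac{(r-r')^2-|c-c'|^2}{2rr'},\qquad\langle\mathbf a,\mathbf a'^*\rangle=\frac{(r+r')^2-|c-c'|^2}{2rr'}.$$

Thus $\mathbf a$ and $\mathbf a^*$ are null vectors. Distinct balls of a packing satisfy $\langle\mathbf a,\mathbf a'\rangle\le-2$, and they touch exactly when $\langle\mathbf a,\mathbf a'^*\rangle=0$. A ball in the upper half-space touches the floor exactly when $\mathbf a$ is orthogonal to $\mathbf f=(e,0,0,1)$.

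The Gram matrix of three distinct balls of a packing has zero trace and negative determinant. Their vectors therefore span a space of signature $(2,1)$, whose orthogonal complement has signature $(D-1,1)$.

The next lemma identifies a configuration related to the interlocking rings of spheres of Steiner and Kollros [10]. See [8] for related obstructions to ball packings.

**Lemma 9.1.** *Suppose that each of four balls of a packing in $\mathbb R^3$ touches each of four others. Then the first four can be numbered so that their radii satisfy*

$$1/r_1+1/r_3=1/r_2+1/r_4 .$$

*Proof.* Let the two families have vectors $\mathbf a_i$ and $\mathbf b_j$. Put $U=\operatorname{span}(\mathbf a_i)$ and $V=\operatorname{span}(\mathbf b^*_j)$. These spaces are orthogonal, and each contains a space of signature $(2,1)$. So they are orthogonal complements in $\mathbb R^6$, each of signature $(2,1)$.

Decompose $\mathbf o=(0,0,0,1)$ as $\mathbf o_U+\mathbf o_V$, and put $\lambda_U=-\langle\mathbf o_U,\mathbf o_U\rangle$ and $\lambda_V=-\langle\mathbf o_V,\mathbf o_V\rangle$. Then $\lambda_U+\lambda_V=1$.

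Suppose $\lambda_U>0$. Since $\langle\mathbf a_i,\mathbf o_U\rangle=-1$, we can write $\mathbf a_i=\mathbf o_U/\lambda_U+\mathbf y_i$. Here $\mathbf y_i$ lies in the Euclidean plane $U\cap\mathbf o_U^\perp$ and has squared length $1/\lambda_U$. If $\varphi_{ij}$ is the angle between $\mathbf y_i$ and $\mathbf y_j$, then for $i\ne j$,

$$2\le-\langle\mathbf a_i,\mathbf a_j\rangle=(1-\cos\varphi_{ij})/\lambda_U.$$

Among four directions in a plane, two make an angle of at most $\pi/2$. Hence $\lambda_U\le1/2$, with equality only if the $\mathbf y_i$ are the vertices of a square.

The bound $\lambda_U\le1/2$ is trivial if $\lambda_U\le0$. The same argument gives $\lambda_V\le1/2$. Since the sum is $1$, equality holds in both. After renumbering, $\mathbf a_1+\mathbf a_3=\mathbf a_2+\mathbf a_4$. Now read off the coordinate $1/r$. ∎

*Proof of Theorem 4.3.* Let $\mathbf a_n$ be the vector of the $n$th ball. A space of signature $(j,1)$ contains no plane consisting of null vectors. So any subspace $W$ of it with $\dim W\le2$ contains at most two null lines. Each line contains at most one vector with a prescribed nonzero last coordinate, and that vector determines the radius. If such a subspace $W$ is $\mathcal F_{n-1}$-measurable, it follows that

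$$P[\mathbf a_n\in W]=P[\mathbf a_n^*\in W]=0. \tag{9.1}$$

We apply this to each of the countably many choices of indices below.

Fix $i<j<k$, and put $U=\operatorname{span}(\mathbf a_i,\mathbf a_j,\mathbf a_k)$. If these three balls are parents of ball $n$, then $\mathbf a_n^*\in U^\perp$. For $D=2$ this space has signature $(1,1)$, and (9.1) proves (a).

Let $D=3$, and suppose that balls $i<j<k<m$ are parents of ball $n$. If $\mathbf a_m\notin U$, then $\mathbf a^*_n$ lies in the two-dimensional space $U^\perp\cap\mathbf a_m^\perp$. By (9.1), we may therefore assume that $\mathbf a_m\in U$.

Let $\mathbf v$ be $\mathbf f$ or one of the vectors $\mathbf a^*_l$ with $l<m$. If $\mathbf v\notin U^\perp$, then $U\cap\mathbf v^\perp$ is two-dimensional and $\mathcal F_{m-1}$-measurable. By (9.1) it almost surely does not contain $\mathbf a_m$. So, almost surely, every parent of ball $m$ touches all of balls $i,j,k$. Likewise, if ball $m$ touches the floor, then so do balls $i,j,k$.

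Finally, suppose ball $m$ has three parents. These three and ball $n$ are four distinct balls, each touching each of balls $i,j,k,m$. By Lemma 9.1, the radius of ball $m$ takes one of at most three values determined by the radii of balls $i,j,k$. This has probability zero. ∎

*Proof of Theorem 4.4.* We use the mass transport principle: under a stationary allocation, the mean mass sent from a unit cube equals the mean mass received by it. By *intensity* we mean the expected number per unit floor area. Sending each arrival to its resting place shows that balls of $X_t$ with radius in a set $E$ have intensity $t\nu(E)$. Similarly, in computing $\kappa(t)$ we may charge each contact to either of its two balls.

By Lemma 8.1, every ball off the floor has at least $D$ parents. Under the hypotheses of (b), apply Theorem 4.3 in each window $B_L$, $L\in\mathbb N$, with $\mathcal F_n$ generated by the first $n$ arrivals. For $D=2$ this gives the assertion about parents at once.

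For $D=3$, suppose a ball has at least four parents, one of which is off the floor. Choose four parents including that one. The latest of these has at most two parents, so it is on the floor. Then all four are on the floor, a contradiction. The assertion about parents passes to the infinite system by (2.3).

Let $f(t)$ be the intensity of floor balls plus the intensity of contacts involving a floor ball. Charging each contact to its later ball gives

$$\kappa(t)\ge Dt-Df(t)\ \text{ in general},\qquad\kappa(t)\le Dt+f(t)\ \text{ under the hypotheses of (b)}. \tag{9.2}$$

We claim that $f(t)=o(t)$. Fix $0<\varepsilon<1$. Call a ball *small* if $r<\varepsilon$, *large* if $r>1/\varepsilon$, and *medium* otherwise. Comparison of volumes gives three bounds:

- A ball touches at most $C$ balls of equal or greater radius.
- A ball of radius $r$ touches at most $C(1+r/\varepsilon)^D$ balls that are not small.
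- Medium floor balls have intensity at most $C_\varepsilon$, uniformly in $t$.

Charge each contact involving a small ball to its smaller member. Charge each remaining contact counted in $f(t)$ to a floor ball involved in it. This gives

$$f(t)\le C'_\varepsilon+C't\Big(\nu\big((0,\varepsilon)\big)+\int_{r>1/\varepsilon}r^{2D}\,\nu(dr)\Big),$$

with $C'$ depending only on $D$. The bracket tends to zero as $\varepsilon\to0$. This proves the claim, and (9.2) then gives (a) and (b).

Under the hypotheses of (c), the bracket vanishes for small $\varepsilon$. So $f$ is bounded, and $z(t)=2D+O(1/t)$.

Now consider the completed packing. Every ball has a bounded number of neighbours, and $n(u)=O(u)$ by comparison of volumes. A ball whose centre has height in $(3b,u-2b]$ touches neither the floor nor a floor ball. It therefore has exactly $D$ parents, all with centres at height at most $u$. The other balls counted in $n(u)$ have bounded intensity. Hence

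$$k(u)=Dn(u)+O(1).$$

It remains to bound $n(u)$ from below. The weights are now bounded by a constant $R$. By (6.3), an arrival that comes to rest above height $u$ is the start of a trail with $k>u/R$ arrivals and length at most $2R^2k$. As in (6.1), the intensity of such arrivals up to time $t$ is at most

$$\sum_{k>u/R}(Ct/k)^k.$$

This is at most $1$ when $t=cu$ and $c>0$ is small. By mass transport, $n(u)\ge cu-1$. This completes the proof. ∎
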